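\documentclass[12pt,a4paper]{article}
\usepackage{jcappub}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{Optimal halo-independent tests of annual modulation signals in the gravitational field of the Sun}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
An annual modulation seen in direct detection is known to give halo-independent lower bounds on the product of the dark matter density and the scattering cross section. The strongest analytic bounds are of first order in the Earth's velocity $v_e$, are not optimal, and ignore the gravity of the Sun. We address all three points. Without gravity, we find the exact minimum of the product for any positive single-peaked modulation spectrum, and a halo that attains it. With gravity, we prove that no positive bound valid for all haloes exists, because cold streams near the ecliptic reproduce any binned signal with an arbitrarily small cross section. A single assumption restores the test, namely a minimal velocity dispersion $\sigma_z$ normal to the ecliptic, and it enters only logarithmically. We derive the resulting bounds without expanding in $v_e$ or in Newton's constant, and show that they are the best possible at leading order in $v_e$, also for multi-target detectors. For DAMA/LIBRA data they exceed the earlier general bound, which neglects gravity, for $\sigma_z\geq1$~km/s.}

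\begin{document}
\maketitle
\flushbottom

\section{Introduction}

The motion of the Earth around the Sun modulates the rate of dark matter (DM) direct detection (DD) experiments~\cite{Drukier,Freese}. The size of the effect depends on the unknown DM velocity distribution, which has motivated methods that avoid choosing one, see for instance refs.~\cite{Fox,Frandsen,HSZ1,HSZ2}. In ref.~\cite{Blennow} a constant rate was turned into a halo-independent lower bound on the product $\rho_\chi\sigma$ of the DM density and the cross section. Herrero-Garcia~\cite{HG} did the same for a modulation signal, using the first-order expansion in the Earth's velocity $v_e$ of refs.~\cite{HSZ1,HSZ2}.

Later work on modulation data has relied on convexity and numerical optimization over streams~\cite{IR,GS,GHW,Kahlhoefer}. The closest to ours is ref.~\cite{IR}, where linear programming gives a smallest cross section compatible with the June--December difference of the DAMA/LIBRA (DAMA) rate and with null results. Like ref.~\cite{HG}, it takes the DM distribution to be the same all along the Earth's orbit.

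The Sun violates this assumption, since it focuses the DM~\cite{Griest,SW,AG}. For the Standard Halo Model and for particular substructures the effect has been computed, and it is small at large speeds~\cite{Lee,BS,DGW}. A halo-independent bound, however, has to cover the worst case, and Sikivie and Wick~\cite{SW} showed that the density of a cold stream diverges on a line behind the Sun. To our knowledge, no lower bound on $\rho_\chi\sigma$ from a modulation signal takes this into account.

In this work we first solve the gravity-free problem in closed form for positive single-peaked spectra. We then include the Sun. For cold streams near the ecliptic, focusing is of the same order in $v_e$ as the usual modulation and is logarithmically enhanced, so that no bound holds for all haloes. We identify the property of the halo that controls the effect, prove bounds in terms of it, and establish their optimality at leading order.

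Section~\ref{sec:DD} fixes the notation, and section~\ref{sec:sun} describes the modulation caused by one stream. The main results are in section~\ref{sec:bound}, which ends with an application to DAMA. We conclude in section~\ref{sec:conc}. The longer derivations are given in appendices~\ref{ap:stream} to~\ref{ap:opt}.

\section{Direct detection observables and their annual modulation}
\label{sec:DD}

For elastic spin-independent (SI) scattering on nuclei $A$ with mass fractions $f_A$ and form factors $F_A$, the differential rate is
\be
\mathcal R(E_R,t)=\mathcal C\sum_A f_AA^2F_A^2(E_R)\,\eta(v_m^A,t)\,,\qquad
\mathcal C\equiv\frac{\rho_\chi\sigma_{\rm SI}}{2m_\chi\mu_{\chi p}^2}\,,
\ee
where $v_m^A=\sqrt{m_AE_R/2\mu_{\chi A}^2}$ and $\eta(v,t)=\int_{w>v}d^3w\,f_{\rm det}(\vec w,t)/w$. Spin-dependent scattering only changes the nuclear factors. We denote by $\rho_\chi$ the density far from the Sun, which is what Galactic dynamics measures. The integral of $f_{\rm det}$ is then the density at the Earth in units of $\rho_\chi$.

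Every linear combination of measured rates has the form
\be
\mathcal R_H(t)=\mathcal C\int d^3w\,f_{\rm det}(\vec w,t)\,H(w)\,,
\ee
with a known function $H$ of the speed, which we call the response. For an energy bin of a multi-target detector with acceptance functions $G^A(E_R)$,
\be\label{eq:Hbin}
H(w)=\frac1w\sum_Af_AA^2\int dE_R\,F_A^2(E_R)\,G^A(E_R)\,\Theta(w-v_m^A)\,.
\ee
We only assume that $H$ is real and Lipschitz continuous, and that it vanishes below a threshold $v_1\geq4v_e$, with $v_e=29.8$~km/s. Particles bound to the Sun have $w<(1+\sqrt2)v_e$ and do not contribute. Measuring $t$ in years from the phase used in the fit, the modulation amplitude is
\be\label{eq:S}
\mathcal S[H]=2\int_0^1dt\,\mathcal R_H(t)\cos2\pi t\,.
\ee

Suppose that one nucleus dominates and that the modulation spectrum $\mathcal M(E_R)$ is resolved for $v_m\in[v_1,v_2]$. Then $a(v_m)\equiv\mathcal M/(f_AA^2F_A^2)$ is known, and for any bounded weight $W$
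\be\label{eq:HW}
\int_{v_1}^{v_2}dv\,W(v)\,a(v)=\mathcal S[H]\,,\qquad
H(w)=\frac1w\int_{v_1}^{v_2}dv\,W(v)\,\Theta(w-v)\,.
\ee
In this notation the ``General bound'' of ref.~\cite{HG} reads
\be\label{eq:HG}
\rho_\chi\sigma_{\rm SI}\geq\frac{2m_\chi\mu_{\chi p}^2}{v_e}\left(\frac2{v_1}-\frac1{v_2}\right)^{-1}\int_{v_1}^{v_2}dv\,a(v)\,.
\ee

\section{The modulation of a stream in the field of the Sun}
\label{sec:sun}

We treat the Sun as a point mass and the Earth as a test body on a circular orbit of radius $r$, so that $GM_\odot/r=v_e^2$. Far from the Sun the DM is stationary and homogeneous, with a normalized velocity distribution $f(\vec u)$ in the solar frame. As in ref.~\cite{HG}, no escape velocity is imposed. The rate is linear in $f$, so it suffices to study one stream.

Let $\vec u$ have ecliptic latitude $\beta$ and longitude $\lambda$, and write $u_\parallel=u\cos\beta$ and $u_z=u\sin\beta$. The Earth is at longitude $2\pi t=\lambda+\phi$, and its angle $\theta$ from the downstream direction obeys $\cos\theta=\cos\beta\cos\phi$. Exactly two trajectories reach it. Their signed impact parameters and relative densities are (eqs.~(3.5), (3.6) and (3.8) of ref.~\cite{SW})
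\be\label{eq:SW}
b_\pm=\frac{1\pm Y}2\,r\sin\theta\,,\qquad n_\pm=\frac{(Y\pm1)^2}{4Y}\,,\qquad
Y=\sqrt{1+\frac{2v_e^2}{u^2\sin^2(\theta/2)}}\,.
\ee
By energy conservation both have speed $\sqrt{u^2+2v_e^2}$ in the solar frame. Their angular momentum per unit mass is $\frac12(1\pm Y)\,\vec r\times\vec u$, which fixes the velocity component along the Earth's motion. The speeds in the detector frame are therefore given by
\be
w_\pm^2=\bar w^2+(1\pm Y)\,u_\parallel v_e\sin\phi\,,\qquad\bar w^2\equiv u^2+3v_e^2\,.
\ee
With $\langle\cdot\rangle$ the average over $f$, the amplitude becomes
\be
\mathcal S[H]=\mathcal C\,{\rm Re}\,\langle Z\rangle\,,\qquad
Z=\frac{e^{i\lambda}}\pi\int_{-\pi}^\pi d\phi\,e^{i\phi}\sum_\pm n_\pm H(w_\pm)\,.
\ee

Let $L=\esssup|H'|$. We prove in appendix~\ref{ap:stream} that every stream with $u_z\neq0$ satisfies
\be\label{eq:dec}
Z=v_ee^{i\lambda}\left[\,ih+\gamma\,\frac{H(\bar w)}u+\Delta\right],\qquad
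|h|\leq L\,,\quad0\leq\gamma\leq g(u_z)\,,\quad|\Delta|\leq L\,\epsilon(u_z)\,,
\ee
with $h$ real. In terms of the complete elliptic integrals $K$ and $E$ of modulus $k$,
\begin{align}
g(u_z)&=\frac{2\sqrt2}\pi\,\frac{(2-k^2)K(k)-2E(k)}k\,,&\frac1{k^2}&=1+\frac{u_z^2}{8v_e^2}\,,\label{eq:g}\\
\epsilon(u_z)&=\frac{4v_e^2}{\pi v_1u_{\rm th}}\arsinh\frac{u_{\rm th}}{|u_z|}\,,&u_{\rm th}^2&=(v_1-v_e)^2-2v_e^2\,.\label{eq:eps}
\end{align}
The first term of eq.~\eqref{eq:dec} is the usual kinematic modulation. The second is due to focusing and is a quarter of a year out of phase with it. The third is suppressed by $v_e^2/v_1^2$. Notice that $g$ depends only on the velocity normal to the ecliptic. It decreases with $|u_z|$ and obeys
\be\label{eq:gprop}
\int_{-\infty}^\infty du_z\,g=4v_e\,,\qquad
0\leq g(u_z)-\frac{2\sqrt2}\pi\left(\ln\frac{8\sqrt2\,v_e}{|u_z|}-2\right)\leq\frac{|u_z|}{2v_e}\,.
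\ee
By the first relation, focusing is of second order in $v_e$ for a smooth halo. For $|u_z|\lesssim v_e$ it is of first order.

\section{Optimal lower bounds on $\rho_\chi\sigma_{\rm SI}$ for annual modulations}
\label{sec:bound}

\subsection{Using straight trajectories}
\label{sec:free}

We start without gravity. In this subsection $a(v)$ is obtained from half the difference of the spectra on two fixed dates six months apart, as in ref.~\cite{IR} and, for a constant phase, in ref.~\cite{HG}. For a sinusoidal signal this agrees with eq.~\eqref{eq:S}. Define
\be\label{eq:J}
J(v)=v\,a(v)+\int_v^{v_2}dv'\,a(v')\,,
\ee
and call a comb any set of speeds $x_j\in[v_1,v_2)$ that are at least $2v_e$ apart. Then every halo satisfies
\be\label{eq:comb}
\rho_\chi\sigma_{\rm SI}\geq4m_\chi\mu_{\chi p}^2\,\sup_{\rm combs}\sum_jJ(x_j)\qquad\text{``Comb bound''.}
\ee
If $a$ is continuous, non-negative and single-peaked (or monotonic), there is a halo that reproduces $a$ and gives equality. No stronger bound can then follow from the two-date difference. Both statements are exact in $v_e$ and are proved in appendix~\ref{ap:comb}.

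Averaging over the offset of a comb with spacing $2v_e$ gives the simpler inequality
\be\label{eq:free}
\rho_\chi\sigma_{\rm SI}\geq\frac{2m_\chi\mu_{\chi p}^2}{v_e}\int_{v_1}^{v_2}dv\,(2v-v_1)\,a(v)\,.
\ee
For $a\geq0$ this already exceeds eq.~\eqref{eq:HG} by the factor $(2-v_1/v_2)(2\bar v/v_1-1)>1$, where $\bar v$ is the mean of $v$ weighted with $a$.

\subsection{Using Keplerian trajectories}
\label{sec:kepler}

We now include the Sun and return to the definition~\eqref{eq:S}. Let $\kappa=\sup_{w>v_1}|H(w)|/\sqrt{w^2-3v_e^2}$. Since the first two terms of eq.~\eqref{eq:dec} are in quadrature, any $f$ obeys
\be\label{eq:any}
|\mathcal S[H]|\leq\mathcal C\,v_e\left\langle\sqrt{L^2+\kappa^2g^2}+L\,\epsilon\right\rangle .
\ee
The weight $W=2v-v_1$ gives $H=w-v_1$ in $[v_1,v_2]$ and $H=v_2(v_2-v_1)/w$ above. Hence $L=1$ and $\kappa=(v_2-v_1)/\sqrt{v_2^2-3v_e^2}$, and we obtain
\be\label{eq:foc}
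\rho_\chi\sigma_{\rm SI}\geq\frac{2m_\chi\mu_{\chi p}^2}{v_e\,\Gamma}\int_{v_1}^{v_2}dv\,(2v-v_1)\,a(v)\qquad\text{``Focusing bound'',}
\ee
with $\Gamma=\langle\sqrt{1+\kappa^2g^2}+\epsilon\rangle$. The halo enters only through the distribution of $u_z$. Without gravity only $h$ survives and $\Gamma=1$, so eq.~\eqref{eq:free} holds for both definitions of the amplitude.\footnote{An energy-dependent phase can also be treated. Give $W$ the modulus $(2v^3+v_1^3)/3v^2\geq v_1$ and a complex phase that cancels the measured one. Then $|H'|\leq|W|/w+w^{-2}\int_{v_1}^w|W|\leq1$, and $\kappa$ does not increase because $|W|\leq2v-v_1$. Eq.~\eqref{eq:dec} still holds, with complex $h$. Thus $\int dv\,|W|\,|a|\leq\mathcal Cv_e\langle1+\kappa g+\epsilon\rangle$, where $|a|$ is the amplitude fitted with a free phase.}

To reduce this dependence to one number, let $\mathcal F(\sigma_z)$ be the class of distributions obtained by convolving an arbitrary one with a Gaussian of width $\sigma_z$ in $u_z$. It contains all mixtures of Gaussians, with any means and orientations, whose principal dispersions are at least $\sigma_z$. We call a single smeared stream a component.

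Let $\bar g$ and $\bar\epsilon$ be the averages of $g$ and $\epsilon$ over a Gaussian of width $\sigma_z$ centred at $u_z=0$. Both functions are even and decrease with $|u_z|$, so displacing the Gaussian lowers their averages. Since $\lambda$ is constant within a component, we can average eq.~\eqref{eq:dec} over it before taking the modulus. Eq.~\eqref{eq:foc} therefore holds throughout $\mathcal F(\sigma_z)$ with
\be\label{eq:Gamma}
\Gamma=\sqrt{1+\kappa^2\bar g^2}+\bar\epsilon\,.
\ee
A unit Gaussian variable $\xi$ has $\langle\ln|\xi|\rangle=-(\gamma_E+\ln2)/2$, with $\gamma_E$ Euler's constant. Eq.~\eqref{eq:gprop}, $\arsinh x\leq\ln(1+2x)$ and Jensen's inequality then give
\be\label{eq:gbar}
\bar g\leq\min\left\{\frac{1.6\,v_e}{\sigma_z}\,,\ \frac{2\sqrt2}\pi\ln\frac{2.89\,v_e}{\sigma_z}+\frac{0.4\,\sigma_z}{v_e}\right\},\qquad
\bar\epsilon\leq\frac{4v_e^2}{\pi v_1u_{\rm th}}\ln\left(2+\frac{4u_{\rm th}}{\sigma_z}\right).
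\ee

The logarithmic growth of $\Gamma$ cannot be avoided. Take finitely many linearly independent responses and prescribe any amplitude and phase for each. We prove in appendix~\ref{ap:nogo} that, for small $\sigma_z$, some halo in $\mathcal F(\sigma_z)$ reproduces them exactly, with a purely sinusoidal time dependence and
\be\label{eq:nogo}
\rho_\chi\sigma_{\rm SI}=O\!\left(\frac1{\ln(v_e/\sigma_z)}\right).
\ee
This holds at the physical value of $v_e$. Hence, in the field of the Sun, \emph{binned modulation data imply no positive lower bound on $\rho_\chi\sigma_{\rm SI}$ that is valid for all haloes}. In particular, eq.~\eqref{eq:HG} needs an additional assumption.

\subsection{Using the optimal weight}
\label{sec:opt}

Eq.~\eqref{eq:any} maximizes the kinematic and focusing terms separately, although a component probes both at nearly the same speed. This suggests the norm
\be\label{eq:norm}
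\|H\|=\esssup_w\sqrt{H'(w)^2+\bar g^2\,\frac{H(w)^2}{w^2}}\,.
\ee
We prove in appendix~\ref{ap:opt} that every halo in $\mathcal F(\sigma_z)$ satisfies
\be\label{eq:main}
|\mathcal S[H]|\leq\mathcal C\,v_e\,(1+\delta)\,\|H\|\,,\qquad
1+\delta=\sqrt{\frac{1+0.6\,(\bar g+3)\,v_e/v_1}{1-3v_e^2/v_1^2}}+\bar\epsilon\,.
\ee
This remains true if $\bar g$ and $\bar\epsilon$ are replaced everywhere by upper bounds. For measured amplitudes $\mathcal S_i$ with linearly independent responses $H_i$, $i=1,\dots,N$, it follows that
\be\label{eq:opt}
\rho_\chi\sigma_{\rm SI}\geq\frac{2m_\chi\mu_{\chi p}^2}{v_e\,(1+\delta)}\,\max_{c\neq0}\frac{\sum_ic_i\,\mathcal S_i}{\|\sum_ic_iH_i\|}\qquad\text{``Optimal bound''.}
\ee
The same appendix shows that this is the best possible at leading order: \emph{the infimum of $\rho_\chi\sigma_{\rm SI}$ over the haloes of $\mathcal F(\sigma_z)$ that reproduce the $\mathcal S_i$, divided by the right-hand side, tends to one as $v_e\to0$ at fixed $\sigma_z/v_e$ and fixed responses}. With eq.~\eqref{eq:Hbin}, this covers several targets and finite resolution. The loss caused by bounding each nucleus separately, noted in ref.~\cite{HG}, does not arise.

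For a resolved spectrum the best weight can be found explicitly. Let $\psi(v)\in[0,\arctan\bar g)$ solve $v\psi'=\bar g-\tan\psi$ with $\psi(v_1)=0$, that is,
\be
(1+\bar g^2)\ln\frac v{v_1}=\bar g\,\psi-\ln\left(\cos\psi-\frac{\sin\psi}{\bar g}\right).
\ee
The function $H_*=v\sin\psi/\bar g$ has $H_*'=\cos\psi$, so the square root in eq.~\eqref{eq:norm} equals one on $[v_1,v_2]$. Above $v_2$ we have $H_*\propto1/w$, and the root is at most $\sqrt{1+\bar g^{-2}}\sin\psi(v_2)<1$. Thus $\|H_*\|=1$, and the weight $W=(vH_*)'$ gives
\be\label{eq:closed}
\rho_\chi\sigma_{\rm SI}\geq\frac{2m_\chi\mu_{\chi p}^2}{v_e\,(1+\delta)}\int_{v_1}^{v_2}dv\,v\left(\cos\psi+\frac{\sin\psi}{\bar g}\right)a(v)\,.
\ee
For $\bar g\to0$ this weight tends to $2v-v_1$.

If $a$ is non-negative and non-increasing, no other weight does better in eq.~\eqref{eq:main}. Indeed, let $\|H\|\leq1$. Wherever $H>H_*$ in $[v_1,v_2]$, eq.~\eqref{eq:norm} forces $H'\leq H_*'$. Both functions vanish at $v_1$, so $H\leq H_*$ on the whole interval. The claim follows from $\int dv\,(vH)'a=v_2H(v_2)a(v_2)+\int vH\,(-da)$, which increases with $H$.

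\subsection{Applying the bounds: the DAMA spectrum}

The DAMA modulation is not confirmed by COSINE-100 and ANAIS-112~\cite{CA}, and we use it only to compare with ref.~\cite{HG}. We adopt the low-mass benchmark of that paper: SI scattering on sodium, $m_\chi=12$~GeV, a quenching factor of $0.3$ and its Helm form factor. As there, we neglect the energy resolution and take $a$ constant within each bin. The range $[2,6]$~keVee gives $v_1=329$~km/s, $v_2=570$~km/s and $\kappa=0.424$.

All numbers below are direct evaluations of our formulas. The eight amplitudes $\mathcal M_i$ of table~1 of ref.~\cite{DAMA} in this range yield
\be
\sum_i\frac{\mathcal M_i\,\Delta v_i}{F_i^2}=3.09\pm0.22\,,\qquad
\sum_i(2\bar v_i-v_1)\frac{\mathcal M_i\,\Delta v_i}{F_i^2}=(1.60\pm0.12)\cdot10^3\,,
\ee
where $\bar v_i$ and $\Delta v_i$ are the bin centres and widths in km/s, and $\mathcal M_i$ is in counts/keVee/kg/day. The resulting limits are shown in table~\ref{tab}. Its first row agrees with the value $8\cdot10^{-42}\,{\rm cm}^2$ that ref.~\cite{HG} obtained from older data.

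\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|c|c|}
\hline
Bound&$\sigma_z$ (km/s)&$\bar g\leq$&$\bar\epsilon\leq$&$\sigma_{\rm SI}$ ($10^{-41}\,{\rm cm}^2$)&Gain\\
\hline\hline
Eq.~\eqref{eq:HG}, no gravity&--&--&--&0.84&1\\
Eq.~\eqref{eq:free}, no gravity&--&--&--&1.87&2.23\\
\hline
``Focusing bound''&100&0.48&0.031&1.78&2.12\\
&30&1.36&0.044&1.56&1.86\\
&10&2.08&0.056&1.34&1.60\\
&1&4.03&0.082&0.90&1.08\\
\hline
\end{tabular}
\caption{\label{tab}One-sided $90\%$ CL lower bounds on $\sigma_{\rm SI}$ for $\rho_\chi=0.4\,{\rm GeV/cm^3}$. The gain is the ratio of the central value to that of eq.~\eqref{eq:HG}.}
\end{table}

Even if the whole halo consists of streams with a dispersion of $1$~km/s, aimed in the most unfavourable way, the new bound is stronger than eq.~\eqref{eq:HG}. For $\sigma_z=10$ and $1$~km/s, eq.~\eqref{eq:closed} raises the gains to $1.64$ and $1.15$. Its leading-order values ($\delta=0$) are about $2.0$ and $1.5$.

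\section{Conclusions}
\label{sec:conc}

We have studied how small $\rho_\chi\sigma$ can be, given an annual modulation signal. For straight trajectories the ``Comb bound'', eq.~\eqref{eq:comb}, is the exact answer for positive single-peaked spectra. In the field of the Sun the infimum over all haloes is zero, eq.~\eqref{eq:nogo}. It is approached only logarithmically in the dispersion normal to the ecliptic, so a very weak assumption on this dispersion is enough for a useful test. The ``Focusing bound'', eq.~\eqref{eq:foc}, and the ``Optimal bound'', eqs.~\eqref{eq:opt} and~\eqref{eq:closed}, provide it.

These two inequalities involve no expansion, whereas the optimality of the second is proved only at leading order in $v_e$. They assume a point-like Sun and a circular orbit, and neglect the gravity of the planets. A measured constant rate or a limit on the escape velocity could strengthen them. We suggest that halo-independent limits from a future modulation signal be quoted together with the value of $\sigma_z$ down to which they hold.

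\appendix

\section{Derivation of the bounds for a single stream}
\label{ap:stream}

Define $w_0^2=\bar w^2+2u_\parallel v_e\sin\phi$. Since $n_+=1+n_-$,
\begin{align}
\sum_\pm n_\pm H(w_\pm)&=H(w_0)+2n_-H(\bar w)+D\,,\label{eq:split}\\
D&=H(w_+)-H(w_0)+n_-\left[H(w_+)+H(w_-)-2H(\bar w)\right].
\end{align}
The three terms of eq.~\eqref{eq:split} give the three terms of eq.~\eqref{eq:dec}.

\paragraph{Kinematic term.} $H(w_0)$ depends only on $\sin\phi$, so it has no $\cos\phi$ component. Integrating its $\sin\phi$ component by parts,
\be\label{eq:h}
h=\int d\nu\,H'(w_0)\,,\qquad d\nu=\frac{u_\parallel}{\pi w_0}\cos^2\phi\,d\phi\,.
\ee
We have
\be\label{eq:CS}
\frac1\pi\int_{-\pi}^\pi d\phi\,\frac{u_\parallel^2\cos^2\phi}{w_0^2}\leq\frac1\pi\int_{-\pi}^\pi\frac{u_\parallel^2\cos^2\phi\,d\phi}{u_\parallel^2+v_e^2+2u_\parallel v_e\sin\phi}=\min\left(1,\frac{u_\parallel^2}{v_e^2}\right).
\ee
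The Cauchy--Schwarz inequality then gives $\int d\nu\leq1$, and so $|h|\leq L$. The same argument applies without gravity, with $w_0=|\vec u-\vec v_e|$.

\paragraph{Focusing term.} Write $2n_-=m(y)$, where $y=u\sin(\theta/2)/\sqrt2v_e$ and
\be
m(y)=\frac{2y^2+1}{2y\sqrt{1+y^2}}-1\,,\qquad m'(y)=-\frac1{2y^2(1+y^2)^{3/2}}\,.
\ee
This is even in $\phi$ and decreases with $|\phi|$, so
\be\label{eq:gamma}
\gamma=\frac u{\pi v_e}\int_{-\pi}^\pi d\phi\,m(y)\cos\phi\geq0\,.
\ee
For an upper bound we drop the range $|\phi|>\pi/2$ and use the identity
\be
4\sin^2(\theta/2)=\sin^2\beta+\sin^2\phi+(\cos\beta-\cos\phi)^2\,.
\ee
It implies $y^2\geq z^2+s^2$, with $z=|u_z|/2\sqrt2v_e$ and $s=u\sin\phi/2\sqrt2v_e$. Hence
\be
\gamma\leq\frac{2\sqrt2}\pi\,I(z)\,,\qquad I(z)=\int_{-\infty}^\infty ds\,m\big(\sqrt{z^2+s^2}\big)\,.
\ee
Substituting $s=k^{-1}\cot\tau$ and integrating by parts, we find
\be
I=k^3\int_0^{\pi/2}\frac{\sin^2\tau\cos^2\tau\,d\tau}{(1-k^2\sin^2\tau)^{3/2}}=\frac{(2-k^2)K-2E}k\,,
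\ee
which is eq.~\eqref{eq:g}.

The first relation in eq.~\eqref{eq:gprop} follows from $\int_0^\infty dy\,y\,m(y)=1/4$. For the second, set $y^2=z^2+s^2$ and use $\frac12z^2\int ds/y^3=1$ to write
\be
1+zI'(z)=\frac{z^2}2\int_{-\infty}^\infty ds\,\frac{1-(1+y^2)^{-3/2}}{y^3}\,.
\ee
The numerator lies between $0$ and $y$, so $0\leq(I+\ln z)'\leq\pi/2$. We integrate this from $z=0$, where $I+\ln z\to\ln4-2$ because $K-\ln(4/z)\to0$ and $E\to1$.

\paragraph{Remainder.} As $H$ vanishes below $v_1$, we have $|H(w)-H(w')|\leq L|w^2-w'^2|/2v_1$. Using $Y-1+2Yn_-=(Y^2-1)/2$,
\be
|D|\leq\frac{Lu_\parallel v_e|\sin\phi|}{2v_1}\,\frac{Y^2-1}2=\frac{Lv_e^3}{v_1u}\,\frac{\cos\beta\,|\sin\phi|}{1-\cos\beta\cos\phi}\,.
\ee
Integration over $\phi$ gives $|\Delta|\leq(4Lv_e^2/\pi v_1u)\arsinh(u_\parallel/|u_z|)$. All the speeds appearing in $D$ are at most $\sqrt{u^2+2v_e^2}+v_e$, so $D=0$ unless $u>u_{\rm th}$. Eq.~\eqref{eq:eps} follows because $u_\parallel\leq u$ and $x^{-1}\arsinh x$ decreases.

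\section{Derivation and saturation of the Comb bound}
\label{ap:comb}

Let $d=2v_e$. Without gravity, the possible speeds $(w_a,w_b)$ of a stream on the two dates are exactly those with $|w_a-w_b|\leq d\leq w_a+w_b$. A finite shift of the speeds was already used to limit the modulation fraction in ref.~\cite{Frandsen}. The problem below is a variant of mass transport with a cost that counts steps of fixed length~\cite{Igbida}. Eq.~\eqref{eq:J} gives
\be\label{eq:B}
2J(v)=\mathcal C\,\langle B_{w_a}(v)-B_{w_b}(v)\rangle\,,\qquad B_w(v)=\Theta(w-v)\min(1,v_2/w)\,,
\ee
with $\Theta(0)=0$.

To prove eq.~\eqref{eq:comb} we show that the sum of $B_{w_a}-B_{w_b}$ over a comb is at most one. If $w_a\geq w_b$, only points in $[w_b,w_a)$ contribute positively. There is at most one, and it contributes at most one. If $w_a<w_b$, each point contributes at most $d/(v_2+d)$, and a comb has at most $1+v_2/d$ points.

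Now let $a$ be continuous, non-negative and single-peaked. Since $dJ=v\,da$, the same holds for $J$, which we extend by zero outside $[v_1,v_2)$. Let $U(x)$ be the supremum of $\sum_jJ(x_j)$ over combs with all $x_j\leq x$, and let $V=U-J$. Adding the point $x$ to a comb in $(-\infty,x-d\,]$ shows that
\be\label{eq:UV}
U(x-d)\leq V(x)\leq U(x)\,.
\ee
To the left of the peak the first inequality is an equality, because the last point of a comb can be moved up to $x$ without loss. To the right of the peak $J$ is non-increasing. Hence $V$, like $U$, is non-decreasing, and both rise from $0$ to $U(v_2)$.

For $0<s<U(v_2)$ define
\be
w_b(s)=\inf\{x:U(x)>s\}\,,\qquad w_a(s)=\inf\{x:V(x)>s\}\,.
\ee
By eq.~\eqref{eq:UV}, $v_1\leq w_b\leq w_a\leq\min(w_b+d,v_2)$, so a stream with these speeds exists. Superpose these streams uniformly in $s$, with $\mathcal C=2U(v_2)$. The set of $s$ with $w_b\leq v<w_a$ has length $U(v^+)-V(v^+)=J(v)$, so eq.~\eqref{eq:B} returns the given $J$. The Volterra equation~\eqref{eq:J} determines $a$ uniquely from $J$. This halo therefore reproduces $a$ and saturates eq.~\eqref{eq:comb}.

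\section{Haloes with an arbitrarily small cross section}
\label{ap:nogo}

Fix $u_\parallel=u>0$ and let $u_z\to0$. For any fixed $M$, the ranges $|\phi|<M|\beta|$ and $|\phi|>1/M$ give bounded contributions to $Z$. In between, up to relative errors that vanish as $M\to\infty$, eq.~\eqref{eq:SW} gives $Y=2\sqrt2v_e/u|\phi|$ and $n_\pm=Y/4$. The two speeds then approach the pair $\hat w_\pm$, with $\hat w_\pm^2=u^2+(3\pm2\sqrt2)v_e^2$. Integrating over $\phi$,
\be\label{eq:limit}
\frac Z{\ln(v_e/|u_z|)}\to\frac{\sqrt2\,v_e}{\pi u}\,e^{i\lambda}\,T(u)\,,\qquad T(u)=H(\hat w_+)+H(\hat w_-)\,.
\ee
For a component centred in the ecliptic, $\langle Z\rangle/\ln(v_e/\sigma_z)$ has the same limit as $\sigma_z\to0$. This follows by dominated convergence, since eq.~\eqref{eq:dec} bounds the integrand by a multiple of $1+|\ln|\xi||$, where $u_z=\sigma_z\xi$.

Suppose that $T(u)=0$ for all $u>0$. Then the vanishing of $H$ below $v_1$ propagates upwards in steps of $4\sqrt2v_e^2$ in $w^2$, and $H=0$. Linearly independent responses $H_1,\dots,H_N$ therefore give linearly independent functions $T_i$, and there are speeds $u_1,\dots,u_N$ with $\det T_i(u_j)\neq0$.

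Let $Z_{ij}$ be the value of $\langle Z\rangle$ for $H_i$ and the component with speed $u_j$ and $\lambda=0$. By eq.~\eqref{eq:limit} this matrix is invertible for small $\sigma_z$, with an inverse of order $1/\ln(v_e/\sigma_z)$. Any prescribed complex amplitudes can thus be written as $\sum_jZ_{ij}x_j$, with complex $x_j$ of that order. Give component $j$ the share $2|x_j|$ of $\mathcal C$, and spread it in longitude with density $[1+\cos(\lambda-\arg x_j)]/2\pi$. This reproduces the first harmonics and removes all higher ones. Since $\mathcal C=2\sum_j|x_j|$, eq.~\eqref{eq:nogo} follows.

\section{Derivation and sharpness of the Optimal bound}
\label{ap:opt}

\paragraph{The inequality.} It suffices to prove eq.~\eqref{eq:main} for one component and $\|H\|=1$. Let $\Phi=\bar g^2H^2/w^2$, so that $H'^2\leq1-\Phi$ and $L\leq1$. For $w>v_1$ we have $|H|\leq w-v_1$ and $2\sqrt\Phi\,|H'|\leq1$, and hence
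\be
|\Phi'|\leq\frac{\bar g}w\left(2\sqrt\Phi\,|H'|+2\sqrt\Phi\,\frac{|H|}w\right)\leq\frac{\bar g}w\left(3-\frac{2v_1}w\right)\leq\frac{9\bar g}{8v_1}\equiv\Lambda\,.
\ee

The speeds $w_0$ and $\bar w$ are the Euclidean lengths of $(\vec u-\vec v_e,\sqrt2v_e)$ and $(\vec u,\sqrt3v_e)$, so they differ by less than $1.05\,v_e$. As $w_0$ is increasing and concave in $\sin\phi$, it follows that $|w_0-\bar w|\leq1.05\,v_e|\sin\phi|$. The Cauchy--Schwarz inequality and eq.~\eqref{eq:CS} give $\int d\nu\,|w_0-\bar w|\leq0.525\,v_e$. From eq.~\eqref{eq:h} we then get
\be\label{eq:part1}
\langle h\rangle^2\leq\left\langle\int d\nu\,[1-\Phi(w_0)]\right\rangle\leq1-\langle\Phi(\bar w)\rangle+0.525\,\Lambda v_e\,.
\ee

For the focusing term write $u_z=\langle u_z\rangle+\sigma_z\xi$. Since $|\partial\bar w/\partial u_z|\leq1$, we have $\Phi(\bar w)\leq\langle\Phi(\bar w)\rangle+\Lambda\sigma_z\sqrt{1+\xi^2}$. The inequality $\sqrt{1+\xi^2}\,e^{-\xi^2/2}\leq1$ and eq.~\eqref{eq:gprop} give $\sigma_z\langle g\sqrt{1+\xi^2}\rangle\leq4v_e/\sqrt{2\pi}$. Moreover $\bar w^2/u^2\leq b\equiv(1-3v_e^2/v_1^2)^{-1}$ wherever $H(\bar w)\neq0$. Using Cauchy--Schwarz and $\langle g\rangle\leq\bar g$,
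\be\label{eq:part2}
\left\langle\gamma\,\frac{H(\bar w)}u\right\rangle^2\leq\frac b{\bar g}\,\langle g\,\Phi(\bar w)\rangle\leq b\left[\langle\Phi(\bar w)\rangle+\frac\Lambda{\bar g}\,\frac{4v_e}{\sqrt{2\pi}}\right].
\ee
The sum of eqs.~\eqref{eq:part1} and~\eqref{eq:part2} is at most $b\,[1+0.6(\bar g+3)v_e/v_1]$. Taking the square root and adding $|\langle\Delta\rangle|\leq\bar\epsilon$ proves eq.~\eqref{eq:main}.

\paragraph{Sharpness.} Let $P[H]$ be the supremum of $\mathcal S[H]/\mathcal Cv_e$ over $\mathcal F(\sigma_z)$. Take $v_e\to0$ at fixed $\sigma_z/v_e$. Then $\bar g$ is constant and $\delta\to0$, so $\limsup P[H]\leq\|H\|$.

For the converse, centre a component in the ecliptic at a speed $w$ where $H$ is differentiable. At fixed $\xi$ we have $w_0=w+v_e\sin\phi+O(v_e^2)$, so $h\to H'(w)$. In eq.~\eqref{eq:gamma} the range $|\phi|>\pi/2$ contributes $O(v_e^3/w^3)$, since $m(y)=O(y^{-4})$. In the remaining range $y^2\to z^2+s^2$ at fixed $s$. Fatou's lemma and $\gamma\leq g$ then give $\gamma\to g$. By dominated convergence,
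\be
\frac{\langle Z\rangle}{v_e}\to e^{i\lambda}\left[\,iH'(w)+\bar g\,\frac{H(w)}w\right].
\ee
We are free to choose $\lambda$ and almost any $w$, and therefore $P[H]\to\|H\|$.

Finally consider $N$ responses. The vectors $\mathcal S[H_i]/\mathcal Cv_e$ generated by $\mathcal F(\sigma_z)$ form a convex set, which is symmetric about the origin because $\lambda\to\lambda+\pi$ reverses all signs. Its support function is $P[\sum_ic_iH_i]$. By the separating hyperplane theorem, the infimum of $\mathcal Cv_e$ compatible with the data is
\be
\sup_{c\neq0}\frac{\sum_ic_i\,\mathcal S_i}{P[\sum_ic_iH_i]}\,.
\ee
Pointwise convergence of seminorms on $\mathbb R^N$ is uniform on the unit sphere, and here the limit is a norm. This expression therefore tends to the maximum in eq.~\eqref{eq:opt}, as claimed.

\end{document}
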